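# Compact versus perfect objects in $Q$-shaped derived categories: a resolution of the Holm–Jørgensen conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm and Jørgensen conjectured that every compact object in the $Q$-shaped derived category of a ring $A$ is perfect. We prove that this holds for $(Q,A)$ if and only if the Cartan matrix of $Q$ acts injectively on $\bigoplus_{q\in Q}K_{-1}(A)$. The conjecture is therefore true over every ring when $Q$ has no cycles. It is false in general, already for 2-periodic complexes over a subring of $\mathbb Z\times\mathbb Z$. We determine the rings for which it holds for all shapes, and the shapes for which it holds for all rings. We also prove two corrected forms, valid for every shape. Over a commutative ring, the compact objects are exactly the Nisnevich-locally perfect ones. In the $Q$-shaped pure derived category of any ring, every compact object is perfect.

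## 1. Introduction

We work under the hypotheses of [HJ2]. Thus $k$ is a commutative noetherian hereditary ring, $A$ is a $k$-algebra, and $Q$ is a small $k$-linear category with the following properties.

- Each $Q(p,q)$ is a finitely generated projective $k$-module.
- For each $q$, only finitely many $p$ have $Q(p,q)\ne0$ or $Q(q,p)\neq0$.
- $Q$ has a Serre functor.
- There is a nilpotent ideal $\mathfrak r$ with $Q(q,q)=k\cdot\mathrm{id}_q\oplus\mathfrak r(q,q)$ and $\mathfrak r(p,q)=Q(p,q)$ for $p\neq q$.

A *cycle* in $Q$ is a sequence $q_0\to\dots\to q_n=q_0$, with $n\ge1$, of nonzero morphisms in $\mathfrak r$.

The $Q$-shaped derived category $\mathbf D_Q(A)$ is the homotopy category of the projective model structure of [HJ1] on $k$-linear functors $Q\to\operatorname{Mod}A$. Examples include the derived categories of complexes, $N$-complexes, periodic complexes and differential modules.

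A functor is *strictly perfect* if it has finite support and finitely generated projective values. An object of $\mathbf D_Q(A)$ is *perfect* if it is isomorphic to a cofibrant strictly perfect functor.

**Conjecture** (Holm–Jørgensen [HJ2]). *The perfect objects are exactly the compact objects:* $\mathbf D^{\rm perf}_Q(A)=\mathbf D_Q(A)^c$.

### Previous results

For ordinary complexes the statement is classical. Holm and Jørgensen proved that $\mathbf D_Q(A)$ is compactly generated and that the perfect objects form a triangulated subcategory of $\mathbf D_Q(A)^c$. They showed that the conjecture is equivalent to thickness of this subcategory [HJ2, Theorems C and D].

Slaftsos [Sl, Theorem B] proved the conjecture when $Q$ has no cycles and $A$ is an artin algebra, by an argument that applies to left artinian rings. He proved the same for the relative categories of [SV]. To our knowledge this is the best previous general result, and no counterexample was known.

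### New results

For an abelian group $\Gamma$, write $\Gamma^{(Q)}=\bigoplus_{q\in Q}\Gamma$. The ring $K_0(k)$ acts on Bass's group $K_{-1}(A)$ by tensor product. For a $K_0(k)$-module $\Gamma$, define the *Cartan operator*
$$
C_Q\colon\Gamma^{(Q)}\to\Gamma^{(Q)},\qquad (C_Q\,g)_p=\sum_q\,[Q(q,p)]\cdot g_q .
$$
If all $Q(q,p)$ are free, this is the integer matrix $c_Q=(\operatorname{rank}Q(q,p))_{p,q}$.

**Theorem A.** *There is an exact sequence, natural in $A$,*
$$
0\to K_0(\mathbf D_Q^{\rm perf}(A))\to K_0(\mathbf D_Q(A)^c)\xrightarrow{\ w\ }K_{-1}(A)^{(Q)}\xrightarrow{\ C_Q\ }K_{-1}(A)^{(Q)} .
$$
*A compact object $X$ is perfect if and only if $w[X]=0$. Every element of $\ker C_Q$ equals $w[X]$ for some compact $X$. In particular, the conjecture holds for $(Q,A)$ if and only if $C_Q$ is injective on $K_{-1}(A)^{(Q)}$.*

It follows that each of the two hypotheses in Slaftsos's theorem suffices by itself.

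**Theorem B.** *The conjecture holds in each of the following cases.*

1. *$Q$ has no cycles, and $A$ is arbitrary.*
2. *$Q$ is arbitrary, and $K_{-1}(A)=0$. This includes left or right artinian rings, regular noetherian rings, and commutative henselian local rings.*

**Theorem C.** *The conjecture is false in general. More precisely:*

1. *For fixed $A$, it holds for all $Q$ if and only if it holds for 2-periodic complexes, if and only if $K_{-1}(A)=0$.*
2. *For fixed $Q$ over a field or Dedekind domain $k$, the following are equivalent:*
   - *(a) it holds for all $k$-algebras;*
   - *(b) it holds for all finitely generated commutative $k$-algebras of Krull dimension at most 2;*
   - *(c) $c_Q$ is injective on $\mathbb F_\ell^{(Q)}$ for every prime $\ell$.*

   *If $Q$ has finitely many objects, (c) says that $\det c_Q=\pm1$.*
3. *There is a commutative ring of finite global dimension with a compact 2-periodic complex that is not isomorphic in the derived category to any strictly perfect object, cofibrant or not.*

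The assumption on $k$ in (2) loses nothing, because every commutative noetherian hereditary ring is a finite product of fields and Dedekind domains.

The next theorem repairs the conjecture for commutative rings.

**Theorem D.** *Let $A$ be commutative and $Q$ arbitrary. For $X\in\mathbf D_Q(A)$ the following are equivalent.*

1. *$X$ is compact.*
2. *$B\otimes^{\mathbf L}_AX$ is perfect for some Nisnevich covering $\operatorname{Spec}B\to\operatorname{Spec}A$.*
3. *$B\otimes^{\mathbf L}_AX$ is perfect for some faithfully flat, finitely presented commutative $A$-algebra $B$.*

*In (2), "Nisnevich" cannot be replaced by "Zariski".*

Finally, let $\varrho$ be a set of finitely presented $A$-modules containing $A$. Slaftsos and Vitória [SV] associate to it a relative derived category, recalled in Section 2. Its perfect objects are defined as above, with values in $\operatorname{add}\varrho$. Taking all finitely presented modules gives the $Q$-shaped pure derived category of [Sl].

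**Theorem E.** *The exact sequence and the criterion of Theorem A hold for the relative category, with $K_{-1}(\operatorname{add}\varrho)$ in place of $K_{-1}(A)$. Its compact and perfect objects coincide if $Q$ has no cycles, or if $A$ is left artinian. In the $Q$-shaped pure derived category they coincide for all $Q$ and all $A$.*

### Method and credit

The use of $K_{-1}$ to measure non-split idempotents in a Verdier quotient goes back to Thomason and Schlichting [Th, Sch]. It has been applied to singularity categories, for example in [AAEKO, Appendix B] and [PS]. Cartan matrices are known to compute the $\mathbb A^1$-homotopy invariants of stable categories of suitably graded self-injective algebras [GS]; see [Ta] for orbit categories.

Those computations do not decide the conjecture, since $K$-theory is not $\mathbb A^1$-invariant. Nor does dévissage apply to the exact category of cofibrant strictly perfect objects over a general ring. Our main observation is that the $K$-theory of this category need not be computed. The stalk functors split off a direct summand, and the relevant map in the localization sequence lands in that summand.

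Section 3 gives an explicit counterexample with a proof that uses no $K$-theory.

## 2. The Frobenius category of perfect objects

We treat the ordinary and relative cases together. Fix $\varrho$ as above and put $\mathcal A=\operatorname{add}\varrho$, with the split exact structure. The ordinary case is $\varrho=\{A\}$, where $\mathcal A=\operatorname{proj}A$.

Call a short exact sequence of modules *$\varrho$-exact* if it remains exact under $\operatorname{Hom}_A(M,-)$ for all $M\in\varrho$. The projectives for this exact structure are the modules in $\operatorname{Add}\varrho$. Let $\mathcal M$ be the category of $k$-linear functors $Q\to\operatorname{Mod}A$, with the objectwise $\varrho$-exact sequences as conflations.

Evaluation at $q$ has left and right adjoints
$$
F_qM=Q(q,-)\otimes_kM,\qquad G_qM=\operatorname{Hom}_k(Q(-,q),M).
$$
The *stalk* $S_qM$ has value $M$ at $q$, is zero elsewhere, and is annihilated by $\mathfrak r$.

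We use the following facts from [SV, Proposition 4.17 and Theorem 5.2]. In the ordinary case they are due to [HJ1, HJ2].

- **(H1)** $\mathcal M$ has enough projectives. They are the summands of coproducts of objects $F_qM$ with $M\in\mathcal A$.
- **(H2)** Put $\mathcal W=\{Y:\operatorname{Ext}^1_{\mathcal M}(S_qM,Y)=0\text{ for all }q\in Q,\ M\in\mathcal A\}$ and $\mathcal C={}^\perp\mathcal W$. Then $(\mathcal C,\mathcal W)$ is a complete hereditary cotorsion pair, and $\mathcal C$ is the class of cofibrant objects.
- **(H3)** $\mathcal C$ is a Frobenius category. Its projective-injective objects form the class $\mathcal C\cap\mathcal W$, which is the class of projectives of $\mathcal M$. The homotopy category is the stable category $\mathbf T=\underline{\mathcal C}$.

For $\varrho=\{A\}$ we have $\mathbf T=\mathbf D_Q(A)$.

The class $\mathcal C$ contains the stalks $S_qM$ with $M\in\mathcal A$. It is closed under extensions, summands, coproducts and kernels of deflations. Coproducts in $\mathcal C$ give coproducts in $\mathbf T$, so idempotents split in $\mathbf T$ [N, Proposition 1.6.8].

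**Lemma 2.1.** *Cofibrant objects have values in $\operatorname{Add}\varrho$. Hence every conflation in $\mathcal C$ is objectwise split.*

*Proof.* Evaluation is exact and preserves projectives, so
$$
\operatorname{Ext}^1_{\mathcal M}(X,G_qN)\cong\operatorname{Ext}^1_\varrho(X(q),N)
$$
for all $X$ and $N$. Taking $X=S_pM$ with $M\in\mathcal A$ shows that $G_qN\in\mathcal W$. For cofibrant $X$, the right-hand side therefore vanishes for all $N$. ∎

Let $\mathcal F\subset\mathcal C$ consist of the cofibrant objects with finite support and values in $\mathcal A$. By definition, $\mathbf T^{\rm perf}$ is the essential image of $\mathcal F$ in $\mathbf T$. Put
$$
\mathcal P=\operatorname{add}\{F_qM: q\in Q,\ M\in\mathcal A\}\subset\mathcal F .
$$
The next lemma is essentially in [HJ2] and, for relative structures on shapes without cycles, in [Sl]. We give a proof covering all cases.

**Lemma 2.2.** *$\mathcal F$ is an idempotent complete Frobenius category with projective-injective objects $\mathcal P$. There is a triangle equivalence $\underline{\mathcal F}\simeq\mathbf T^{\rm perf}$, and $\mathbf T^c$ is the idempotent completion of $\mathbf T^{\rm perf}$.*

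*Proof.* The category $\mathcal F$ is closed under summands in $\mathcal M$. It is closed under extensions by Lemma 2.1.

Let $X\in\mathcal F$. Since $\bigoplus_qX(q)$ is a finitely generated module, every map from $X$ to a coproduct factors through a finite subcoproduct.

The counit $\bigoplus_qF_q(X(q))\to X$ is an objectwise split epimorphism with source in $\mathcal P$. Its kernel is cofibrant, has finite support and has values in $\mathcal A$. So it is a deflation in $\mathcal F$.

Next choose a conflation $X\to I\to X'$ in $\mathcal C$ with $I$ projective. After adding a projective summand to $I$ and $X'$, we may assume that $I$ is a coproduct of objects $F_qM$ with $M\in\mathcal A$. Write $I=I_0\oplus I_1$, where $I_0$ is a finite subcoproduct containing the image of $X$. Then $X'\cong I_0/X\oplus I_1$, so $I_0/X$ is cofibrant. The sequence $X\to I_0\to I_0/X$ is objectwise split, and hence is a conflation in $\mathcal F$.

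Objects of $\mathcal P$ are projective and injective in $\mathcal C$. Therefore $\mathcal F$ is Frobenius with projective-injectives $\mathcal P$.

A map $Y\to X$ in $\mathcal F$ that factors through a projective of $\mathcal M$ also factors through the counit above. Thus the triangle functor $\underline{\mathcal F}\to\mathbf T$ is fully faithful. Its image consists of compact objects, by the factorization through finite subcoproducts.

Finally, suppose that $Y\in\mathcal C$ satisfies $\operatorname{Hom}_{\mathbf T}(S_qM,\Sigma Y)=0$ for all $q$ and all $M\in\mathcal A$. Then $Y\in\mathcal C\cap\mathcal W$, so $Y=0$ in $\mathbf T$. Hence these stalks are compact generators. By Neeman's theorem [N], their thick closure is $\mathbf T^c$. They lie in the triangulated subcategory $\mathbf T^{\rm perf}$, so every compact object is a summand of a perfect one. ∎

## 3. An elementary counterexample

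Let $k=\mathbb Z$. Let $Q$ be the cyclic quiver with two vertices, modulo all paths of length two. Functors on $Q$ are 2-periodic complexes $P_0\rightleftarrows P_1$.

A map between cofibrant objects factors through a projective if and only if it is null-homotopic. Indeed, projectives are contractible, and a null-homotopic map to $P$ factors through $F_0P_0\oplus F_1P_1$. So $\mathbf D_Q(A)$ is the homotopy category of cofibrant 2-periodic complexes.

Put
$$
A=\{(m,n)\in\mathbb Z\times\mathbb Z: m\equiv n \bmod 6\},\qquad x=(6,0),\quad y=(0,6).
$$
Then $xy=0$ and $x^2+y^2=36$. Define a 2-periodic complex $Z$ of free modules by
$$
Z_0=Au,\qquad Z_1=Av,\qquad du=yv,\qquad dv=x^2u .
$$

**Proposition 3.1.** *The complex $Z$ is perfect. Multiplication by 9 is an idempotent endomorphism of $Z$ in $\mathbf D_Q(A)$. Its image is compact and is not perfect.*

*Proof.* Let $Z'$ be free on $e_0,e_1,e_2,e_3$, with $e_i$ in degree $i$ modulo 2, and with
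$$
de_0=0,\qquad de_1=xe_0,\qquad de_2=ye_1,\qquad de_3=e_0-xe_2 .
$$
We have $d^2=0$ because $xy=0$. The subcomplexes spanned by $e_0,\dots,e_i$ filter $Z'$ with stalk quotients, so $Z'$ is cofibrant.

The elements $u=e_2$ and $v=e_1-xe_3$ span a copy of $Z$. The elements $e_3$ and $de_3$ span a complementary subcomplex. Hence $Z$ is cofibrant, and so it is perfect.

Define $h(u)=v$ and $h(v)=yu$. Then $dh+hd=x^2+y^2=36$. Since $9^2-9=72$, multiplication by 9 is idempotent in $\mathbf D_Q(A)$. Its image $X$ is a summand of $Z$, hence is compact.

Suppose that $X\cong P$ with $P$ cofibrant and strictly perfect. Then there are chain maps $i\colon P\to Z$ and $r\colon Z\to P$ with homotopies $ri\simeq1$ and $ir\simeq9$.

Let $\pi_1,\pi_2\colon A\to\mathbb Z$ be the projections, and write $(-)^{j}$ for base change along $\pi_j$. Base change preserves homotopies, so $H_0(P^j)\cong9H_0(Z^j)$. We have $H_0(Z^1)=\mathbb Z/36$ and $H_0(Z^2)=0$. Therefore
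$$
H_0(P^1)\cong\mathbb Z/4,\qquad H_0(P^2)=0 .
$$

Let $M=\operatorname{coker}(d\colon P_1\to P_0)$. There are exact sequences
$$
0\to H_0(P^j)\to M^j\to d(P^j_0)\to0 .
$$
The last term is free, being a subgroup of the finitely generated free group $P^j_1$. Thus $M^1\cong\mathbb Z^a\oplus\mathbb Z/4$ and $M^2\cong\mathbb Z^b$ for some $a,b$.

The maps $\pi_1$ and $\pi_2$ agree modulo 6, so $M^1/6M^1\cong M^2/6M^2$. Reducing modulo 3 gives $a=b$. Reducing modulo 2 gives $a+1=b$. This is a contradiction. ∎

## 4. Proof of Theorem A

### Results from $K$-theory

We use Schlichting's group $K_{-1}(\mathcal E)$ of an essentially small exact category $\mathcal E$, and the following known results.

**(K1)** [Sch] The functor $K_{-1}$ commutes with finite products and directed unions. It inverts exact functors that induce equivalences of bounded derived categories. It is additive: a conflation of exact functors $\Phi'\to\Phi\to\Phi''$ gives $\Phi_*=\Phi'_*+\Phi''_*$. It vanishes on abelian categories.

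**(K2)** [Sch], [W, §III.4] For a ring $R$, the group $K_{-1}(\operatorname{proj}R)$ is Bass's group
$$
K_{-1}(R)=\operatorname{coker}\big(K_0(R[t])\oplus K_0(R[t^{-1}])\to K_0(R[t,t^{-1}])\big).
$$
It vanishes for regular noetherian rings. Like $K_0$, it is unchanged on factoring out a nilpotent ideal.

**(K3)** Let $\mathcal F$ be an essentially small, idempotent complete Frobenius category, and let $\iota\colon\mathcal P\to\mathcal F$ be the inclusion of its projectives. Write $\natural$ for idempotent completion. There is an exact sequence
$$
K_0(\underline{\mathcal F})\to K_0(\underline{\mathcal F}^{\natural})\xrightarrow{\ \partial\ }K_{-1}(\mathcal P)\xrightarrow{\ \iota_*\ }K_{-1}(\mathcal F),
$$
natural for exact functors that preserve projectives.

This is Schlichting's localization sequence [Sch, Theorem 1] for the quotient $D^b(\mathcal F)/K^b(\mathcal P)\simeq\underline{\mathcal F}$ of [KV]. In that sequence the first term is $K_0(D^b(\mathcal F)^\natural)$. We may replace it by $K_0(\underline{\mathcal F})$, because $D^b(\mathcal F)$ is idempotent complete [BaS, Theorem 2.8] and $K_0(D^b(\mathcal F))\to K_0(\underline{\mathcal F})$ is onto.

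**(K4)** [Th, §2] Let $\mathbf S$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathbf S'$. Suppose every object of $\mathbf S'$ is a summand of an object of $\mathbf S$. Then $K_0(\mathbf S)\to K_0(\mathbf S')$ is injective. An object of $\mathbf S'$ lies in $\mathbf S$ if and only if its class lies in the image.

### The kernel of $\iota_*$

Return to the categories of Section 2, and put $\Gamma=K_{-1}(\mathcal A)$. Let $\mathcal A^{(Q)}$ be the split exact category of finitely supported families $(M_q)_{q\in Q}$ in $\mathcal A$. By (K1), $K_{-1}(\mathcal A^{(Q)})=\Gamma^{(Q)}$. Consider the functors
$$
\begin{aligned}
F&\colon\mathcal A^{(Q)}\to\mathcal P, & (M_q)&\mapsto\textstyle\bigoplus_qF_qM_q,\\
S&\colon\mathcal A^{(Q)}\to\mathcal F, & (M_q)&\mapsto\textstyle\bigoplus_qS_qM_q,\\
E&\colon\mathcal F\to\mathcal A^{(Q)}, & X&\mapsto(X(q))_q .
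\end{aligned}
$$

**Lemma 4.1.** *$S_*\colon\Gamma^{(Q)}\to K_{-1}(\mathcal F)$ is split injective.*

*Proof.* The functor $E$ is exact by Lemma 2.1, and $ES\cong\mathrm{id}$. ∎

**Lemma 4.2.** *$F_*\colon\Gamma^{(Q)}\to K_{-1}(\mathcal P)$ is an isomorphism.*

*Proof.* Fix a finite set $I$ of objects of $Q$ and a module $M\in\mathcal A$. Put $R=\operatorname{End}_A(M)$. Since $Q(p,q)$ is finitely generated projective, adjunction gives
$$
\operatorname{Hom}(F_qM,F_pM)\cong\operatorname{Hom}_A(M,Q(p,q)\otimes_kM)\cong Q(p,q)\otimes_kR .
$$
Composition is induced by composition in $Q^{\rm op}$ and in $R$. Hence
$$
\Lambda:=\operatorname{End}\Big(\bigoplus_{q\in I}F_qM\Big)=R^I\oplus J,\qquad J=\bigoplus_{p,q\in I}\mathfrak r(p,q)\otimes_kR,
$$
where $R^I$ is the diagonal subring and $J$ is a nilpotent ideal. By (K2), the inclusion $R^I\to\Lambda$ induces an isomorphism on $K_{-1}$.

The functor
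$$
F\colon(\operatorname{add}M)^I\to\operatorname{add}\Big(\bigoplus_{q\in I}F_qM\Big)
$$
identifies with extension of scalars along this inclusion, on finitely generated projective right modules. So it induces an isomorphism on $K_{-1}$. Now take the directed union over $I$ and $\operatorname{add}M$. ∎

**Lemma 4.3.** *$\iota_*F_*=S_*C_Q$ as maps $\Gamma^{(Q)}\to K_{-1}(\mathcal F)$.*

*Proof.* Fix $q$, and choose $n$ with $\mathfrak r^n=0$. With the convention $\mathfrak r^0=Q$, put
$$
U_i(p)=\{f\in Q(q,p): gf=0\text{ for every }g\in\mathfrak r^i\text{ with source }p\}.
$$
These form subfunctors $0=U_0\subset U_1\subset\dots\subset U_n=Q(q,-)$, and $\mathfrak rU_i\subset U_{i-1}$.

We claim that $V_{i,p}=U_i(p)/U_{i-1}(p)$ is finitely generated projective over $k$. Choose finitely many morphisms $g_j\colon p\to p_j$ that generate the $k$-module $\bigoplus_{p'}\mathfrak r^{i-1}(p,p')$. Then $f\mapsto(g_jf)_j$ embeds $V_{i,p}$ in $\bigoplus_jQ(q,p_j)$. The claim follows because $k$ is noetherian and hereditary.

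Since $\mathfrak r$ annihilates $U_i/U_{i-1}$, this functor is the finite direct sum of the stalks of its values. For $M\in\mathcal A$ we therefore get objectwise split exact sequences, natural in $M$,
$$
0\to U_{i-1}\otimes_kM\to U_i\otimes_kM\to\bigoplus_pS_p(V_{i,p}\otimes_kM)\to0 .
$$
By induction on $i$, all terms lie in $\mathcal F$. So these are conflations of exact functors $\mathcal A\to\mathcal F$. For $g\in\Gamma$, additivity gives
$$
(\iota F_q)_*(g)=\sum_p(S_p)_*\Big(\sum_i[V_{i,p}]\cdot g\Big)=\sum_p(S_p)_*\big([Q(q,p)]\cdot g\big).
$$
This is the asserted formula on the summand indexed by $q$. ∎

### Conclusion of the proof

By Lemma 2.2 we may identify $\underline{\mathcal F}$ with $\mathbf T^{\rm perf}$ and $\underline{\mathcal F}^\natural$ with $\mathbf T^c$. Using Lemma 4.2, define
$$
w=F_*^{-1}\partial\colon K_0(\mathbf T^c)\to\Gamma^{(Q)} .
$$
By (K3), the kernel of $w$ is the image of $K_0(\mathbf T^{\rm perf})$. By (K3) and Lemmas 4.3 and 4.1,
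$$
\operatorname{im}w=\ker(\iota_*F_*)=\ker(S_*C_Q)=\ker C_Q .
$$

By (K4), the map $K_0(\mathbf T^{\rm perf})\to K_0(\mathbf T^c)$ is injective, and a compact object $X$ is perfect exactly when $w[X]=0$. Every element of $K_0(\mathbf T^c)$ is the class of an object, since $[X]-[Y]=[X\oplus\Sigma Y]$. This gives the exact sequence and the criterion, in both the ordinary and the relative case.

It remains to check naturality in the ordinary case. Let $A\to B$ be a map of $k$-algebras. If a functor $X$ over $A$ has projective values, a projective resolution of $X$ is objectwise split. Hence, for every functor $Y$ over $B$,
$$
\operatorname{Ext}^n_{Q,B}(B\otimes_AX,Y)\cong\operatorname{Ext}^n_{Q,A}(X,Y).\tag{4.1}
$$
Taking $X=S_qA$ shows that restriction of scalars preserves $\mathcal W$. Then (4.1) shows that $B\otimes_A-$ preserves cofibrant objects.

On cofibrant objects, this functor is exact and preserves projectives. So it induces a triangle functor $B\otimes_A^{\mathbf L}-$. It also preserves $\mathcal F$ and commutes with each $F_q$. Naturality of $w$ now follows from that of (K3). This proves Theorem A and the first assertion of Theorem E. ∎

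## 5. Positive results

**Lemma 5.1.** *If $Q$ has no cycles, then $C_Q$ is injective on $\Gamma^{(Q)}$ for every $K_0(k)$-module $\Gamma$.*

*Proof.* Let $g\neq0$ have support $I$. Since $I$ is finite and $Q$ has no cycles, some $p\in I$ satisfies $Q(q,p)=0$ for all $q\in I\setminus\{p\}$. The absence of cycles also gives $\mathfrak r(p,p)=0$, so $Q(p,p)=k$. Thus $(C_Q\,g)_p=g_p\neq0$. ∎

*Proof of Theorem B.* Part (1) follows from Theorem A and Lemma 5.1. The first assertion of (2) is immediate from Theorem A.

By (K2), $K_{-1}$ vanishes for regular noetherian rings. Hence it vanishes for semiprimary rings, which are semisimple modulo a nilpotent ideal. These include left and right artinian rings. Its vanishing for commutative henselian local rings is Drinfeld's theorem [D, Theorem 3.7]. ∎

*Proof of Theorem E.* The criterion was proved in Section 4, and Lemma 5.1 handles shapes without cycles.

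If $A$ is left artinian, every $M\in\mathcal A$ has finite length, so $\operatorname{End}_A(M)$ is semiprimary. Thus $K_{-1}(\operatorname{add}M)=0$. Taking the directed union gives $K_{-1}(\mathcal A)=0$.

In the pure case, $\mathcal A$ is the category of all finitely presented $A$-modules, with the split exact structure. It has cokernels. By the standard theorem of Freyd and Auslander, the category $\mathcal B$ of finitely presented additive functors $\mathcal A\to\mathrm{Ab}$ is therefore abelian, and its projectives are the representable functors.

Every $\Phi\in\mathcal B$ is presented by some $f\colon M\to N$ in $\mathcal A$. This gives a projective resolution
$$
0\to\operatorname{Hom}(\operatorname{coker}f,-)\to\operatorname{Hom}(N,-)\to\operatorname{Hom}(M,-)\to\Phi\to0 .
$$
So the Yoneda functor $\mathcal A\to\mathcal B^{\rm op}$ induces an equivalence $K^b(\mathcal A)\simeq D^b(\mathcal B^{\rm op})$. By (K1), $K_{-1}(\mathcal A)\cong K_{-1}(\mathcal B^{\rm op})=0$. ∎

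## 6. When the conjecture fails

From now on $\varrho=\{A\}$. Rings with nonzero $K_{-1}$ come from the classical construction of a node.

**Lemma 6.1.** *Let $(\varepsilon_0,\varepsilon_1)\colon R\to B\times B$ be a surjection of commutative rings, and put*
$$
A=\{f\in R:\varepsilon_0(f)=\varepsilon_1(f)\}.
$$
*If $\varepsilon_0$ and $\varepsilon_1$ induce the same map on $K_0$, then $K_0(B)$ embeds in $K_{-1}(A)$. This hypothesis holds in each of the following cases:*

- *(a) $B$ is regular noetherian, $R=B[t]$, and $\varepsilon_i$ is evaluation at $i$;*
- *(b) $B$ is a field and $R$ is a domain.*

*Proof.* The ring $A$ is the pullback of $R\to B\times B$ along the diagonal $B\to B\times B$. The Mayer–Vietoris sequence of this Milnor square [W, §III.4] contains
$$
K_0(R)\oplus K_0(B)\to K_0(B)\oplus K_0(B)\to K_{-1}(A).
$$
Under the hypothesis, the image of the first map is the diagonal, so its cokernel is $K_0(B)$.

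In case (a) the hypothesis holds because $K_0(B)\to K_0(B[t])$ is an isomorphism. In case (b) it holds because finitely generated projective $R$-modules have constant rank. ∎

*Proof of Theorem C(1).* For 2-periodic complexes, $c_Q=\begin{pmatrix}1&1\\1&1\end{pmatrix}$. So $\ker C_Q\cong K_{-1}(A)$. Apply Theorems A and B(2). ∎

*Proof of Theorem C(2).* The implication (a)⇒(b) is trivial.

(b)⇒(c). Fix a prime $\ell$ and a maximal ideal $\mathfrak m$ of $k$. Over some finite extension $L$ of $k/\mathfrak m$, there is an elliptic curve with an $L$-point of order $\ell$. If $\ell$ is the characteristic, take an ordinary curve.

Let $B$ be the coordinate ring of this curve with its origin removed. It is a Dedekind domain whose Picard group is the group of $L$-points of the curve. Hence $K_0(B)\cong\mathbb Z\oplus\operatorname{Pic}B$ contains $\mathbb Z/\ell$. The ring
$$
A=\{f\in B[t]:f(0)=f(1)\}=B[t^2-t,\ t^3-t^2]
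$$
is a finitely generated $k$-algebra of dimension 2. By Lemma 6.1(a), $K_{-1}(A)$ contains $\mathbb Z/\ell$.

Since $A$ is an $L$-algebra, $K_0(k)$ acts on $K_{-1}(A)$ through the rank. So $C_Q$ acts as $c_Q$. By (b) and Theorem A, it is injective on $K_{-1}(A)^{(Q)}$, and therefore on the subgroup $(\mathbb Z/\ell)^{(Q)}$.

(c)⇒(a). Consider the class of abelian groups $H$ for which $c_Q$ is injective on $H^{(Q)}$. It is closed under extensions and directed unions, and it contains each $\mathbb Z/\ell$. It also contains $\mathbb Z$: a nonzero kernel vector could be divided by the greatest common divisor of its entries and then reduced modulo 2. So it contains every abelian group.

Let $\Gamma=K_{-1}(A)$, and let $\mathfrak a$ be the kernel of $\operatorname{rank}\colon K_0(k)\to\mathbb Z$. Steinitz's theorem gives $\mathfrak a^2=0$. Thus $C_Q$ acts as $c_Q$ on both $(\mathfrak a\Gamma)^{(Q)}$ and $(\Gamma/\mathfrak a\Gamma)^{(Q)}$. It is injective on both, hence on $\Gamma^{(Q)}$. Theorem A gives (a). ∎

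*Proof of Theorem C(3).* Let
$$
A=\{g\in\mathbb F_p[t^{1/p^\infty}]:g(0)=g(1)\}.
$$
By Lemma 6.1(b), $K_{-1}(A)\neq0$. So some compact 2-periodic complex over $A$ is not perfect.

Over a ring of finite global dimension, every strictly perfect object is cofibrant [HJ2, Theorem B]. It therefore suffices to show that $A$ has finite global dimension. This is a case of a result of Bhatt and Scholze [BhS, §11]; we recall the argument.

The ring $A$ is the perfection of $\mathbb F_p[x,y]/(f)$, where $f=y^2-xy-x^3$. Thus $A=R/I$, with $R=\mathbb F_p[x^{1/p^\infty},y^{1/p^\infty}]$ and $I=\bigcup_nf^{1/p^n}R$. The ideal $I$ is flat and satisfies $I^2=I$, so $A\otimes^{\mathbf L}_RA\simeq A$. It follows that $\operatorname{Tor}^A_i(M,N)\cong\operatorname{Tor}^R_i(M,N)$ for all $A$-modules $M$ and $N$. These groups vanish for $i>2$, because $R$ is a directed union of polynomial rings in two variables.

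Since $A$ is countable, a cyclic $A$-module has a resolution by countably generated free modules. Its second syzygy is flat and countably presented, so it has projective dimension at most 1 [J]. Hence $\operatorname{gl.dim}A\le3$. ∎

### Examples

Suppose that $Q$ has finitely many objects and free Hom modules. Put $\Gamma=K_{-1}(A)$. Theorem A and the Smith normal form give
$$
K_0(\mathbf D_Q(A)^c)\big/K_0(\mathbf D^{\rm perf}_Q(A))\cong\operatorname{Hom}_{\mathbb Z}(\operatorname{coker}c_Q,\ \Gamma).
$$
We call this the *obstruction group*.

**Periodic $N$-complexes.** Let $Q$ be the cyclic quiver with $m\geq1$ vertices, modulo paths of length $N\ge2$. Put $d=\gcd(m,N)$. Then
$$
\operatorname{coker}c_Q=\mathbb Z[\sigma]/(\sigma^m-1,\ 1+\sigma+\dots+\sigma^{N-1}).
$$
The ideal contains $\sigma^N-1$, hence $\sigma^d-1$. So the cokernel is $\mathbb Z^d$ modulo the vector $(N/d)(1,\dots,1)$. The obstruction group is
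$$
\Gamma^{d-1}\oplus\{g\in\Gamma:(N/d)\,g=0\}.
$$

For complexes of even period, the conjecture therefore holds exactly when $K_{-1}(A)=0$. For complexes of odd period, including differential modules, it holds exactly when $K_{-1}(A)$ has no 2-torsion. For instance, it fails for differential modules over $\{f\in\mathbb Z[\sqrt{-5}][t]:f(0)=f(1)\}$, by Lemma 6.1(a).

**A shape with cycles for which the conjecture always holds.** Over a field, let $Q$ be given by the zigzag algebra of a simply laced Dynkin diagram. This algebra is symmetric, and $c_Q$ is twice the identity matrix plus the adjacency matrix of the diagram.

The diagram is bipartite, so a diagonal sign matrix conjugates $c_Q$ to the Cartan matrix of the root system. Its determinant is 1 only in type $E_8$. By Theorem C(2), the conjecture holds over all rings in type $E_8$, and fails over some ring in every other type.

## 7. Compact objects are locally perfect

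*Proof of Theorem D.* We may assume that $X$ is cofibrant.

(1)⇒(2). Drinfeld proved that for a commutative ring $A$, every element of $K_{-1}(A)$ vanishes on some Nisnevich covering [D, Theorem 3.7]. The class $w[X]$ has finitely many nonzero components, so a single covering $\operatorname{Spec}B\to\operatorname{Spec}A$ kills all of them.

The object $B\otimes_AX$ is a summand of a perfect object, hence is compact. By naturality, $w[B\otimes_AX]=0$. By Theorem A, it is perfect.

(2)⇒(3) is immediate.

(3)⇒(1). We adapt the idea of descendability from [M]. Fix a family $(Y_i)$ of cofibrant objects over $A$. For an $A$-module $M$ and $n\geq 0$, let $\Delta^n(M)$ be the cokernel of the natural map
$$
\bigoplus_i\operatorname{Ext}^n_{Q,A}(X,M\otimes_AY_i)\to\operatorname{Ext}^n_{Q,A}\Big(X,\bigoplus_iM\otimes_AY_i\Big).
$$
This map is injective, as one sees by composing with the projections. The $Y_i$ have projective values, so both sides are cohomological $\delta$-functors of $M$. Hence $\Delta^\bullet$ is a cohomological $\delta$-functor too.

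We claim that
$$
\Delta^n(M)=0\quad\text{for all }n\ge1\text{ and all }B\text{-modules }M.\tag{7.1}
$$
By assumption, $B\otimes_AX$ is stably isomorphic to a cofibrant strictly perfect object $P$ over $B$. By (4.1), on functors over $B$ we have $\operatorname{Ext}^n_{Q,A}(X,-)\cong\operatorname{Ext}^n_{Q,B}(P,-)$ for $n\ge1$. By Lemma 2.2, $P$ has a resolution by finitely generated projective functors. So these Ext functors commute with coproducts, which proves (7.1).

Put $L=B/A$. This module is flat because $B$ is faithfully flat. It is countably presented because $B$ is a finitely presented algebra. So $L\otimes_AL$ is flat and countably presented, and has projective dimension at most 1 [J].

In particular $\operatorname{Ext}^2_A(L\otimes_AL,A)=0$, so the map
$$
\operatorname{Ext}^1_A(L\otimes_AL,B)\to\operatorname{Ext}^1_A(L\otimes_AL,L)
$$
is onto. The exact sequence
$$
0\to L\to B\otimes_AL\to L\otimes_AL\to0
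$$
is therefore the pushout, along $B\to L$, of an extension of $L\otimes_AL$ by $B$.

Its connecting map $\Delta^1(L\otimes_AL)\to\Delta^2(L)$ thus factors through $\Delta^2(B)$, which is zero by (7.1). This connecting map is also surjective, since $\Delta^2(B\otimes_AL)=0$ by (7.1). Hence $\Delta^2(L)=0$. The exact sequence
$$
\Delta^2(L)\to\Delta^3(A)\to\Delta^3(B)=0
$$
now gives $\Delta^3(A)=0$.

For cofibrant $Y$ we have $\operatorname{Ext}^3_{Q,A}(X,Y)\cong\operatorname{Hom}_{\mathbf D_Q(A)}(X,\Sigma^3Y)$, naturally in $Y$. The family $(Y_i)$ was arbitrary, so $\operatorname{Hom}(X,\Sigma^3-)$ preserves coproducts. Thus $X$ is compact.

Finally, we show that Zariski coverings do not suffice. Let $k$ be a field, and let $R$ be the semilocalization of $k[t]$ at the points 0 and 1. The ring $A=\{f\in R:f(0)=f(1)\}$ is local, and $K_{-1}(A)\neq0$ by Lemma 6.1(b). By Theorem C(1), there is a compact 2-periodic complex over $A$ that is not perfect. Every Zariski covering of the spectrum of a local ring contains the whole space as a member. So this complex is not Zariski-locally perfect. ∎
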